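# From analogy to identity: a sum rule linking $F_2^\gamma(x,Q^2)$ to $e^+e^-$ annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that the QCD analysis of $F_2^\gamma$ should be organized like that of the ratio $R$ in $e^+e^-$ annihilation. I show that for the first moment of the nonsinglet structure function this analogy is an identity, to all orders in $\alpha_s$ and up to corrections of relative order $1/N_c^2$. The first moment of the inhomogeneous splitting function equals the anomalous dimension of the vacuum polarization, which gives it through five loops. The first moment of $F_2^\gamma/x$, hadronic part included, equals a dispersion integral of $R$ plus a perturbative constant, so that no input scale or input distribution remains. Up to a term proportional to the $\beta$-function, this constant is an average over the quark and antiquark directions in $e^+e^-$ annihilation. I evaluate it to order $\alpha_s$ and check the results against known two- and three-loop calculations.

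*Keywords:* QCD, photon structure, sum rules, large-$N_c$ limit

## 1. Introduction

A photon acquires partons by turning into a quark–antiquark pair, and the same transition produces hadrons in $e^+e^-$ annihilation. The two phenomena are nevertheless treated very differently. At high energy the ratio $R$ is a QED constant times a series in $\alpha_s$. The structure function $F_2^\gamma$ depends on input distributions that have to be fitted or modelled.

Chýla [1] proposed to write $F_2^\gamma$ in the same way as $R$, as a QED term followed by corrections in powers of $\alpha_s$. He constructed the first correction in the nonsinglet channel. His QED term depends on an arbitrary scale $M_0$, and his next order required two functions unknown at the time, $k^{(2)}$ and $C_\gamma^{(2)}$.

These functions have since been calculated [2,3], the virtual photon has been treated at the next-to-next-to-leading order [4], and the hadronic splitting functions have reached four loops [5]. I know of no five-loop result for the photon–quark splitting function. For the real photon the dependence on the input also remains, as in the recent fit [6].

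In this paper I remove both limitations for the first moment. Let $\mathcal F$ be the nonsinglet part of $F_2^\gamma/x$ without its charge factor, and $P^2\ge0$ the virtuality of the target. Let $\rho(s)=1+O(\alpha_s)$ be the corresponding part of $R$. The main result is

$$
\int_0^1\! dx\,\mathcal F(x,Q^2,P^2)=\frac{\alpha}{3\pi}\left\{\int_0^\infty\! ds\,\rho(s)\left[\frac{s}{(s+P^2)^2}-\frac1{s+Q^2}\right]+c\big(\alpha_s(Q)\big)\right\},
\tag{1}
$$

$$
c=\frac{13}{6}+\frac{\alpha_s}{\pi}\,C_F\,\frac{11-8\zeta_3}{4}+O(\alpha_s^2).
\tag{2}
$$

Equation (1) holds at leading twist and to all orders in $\alpha_s$ in the planar limit. Through order $\alpha\alpha_s$ it holds for any $N_c$. I also derive all-order expressions for the first moment of the splitting function, eq. (11), and for $c$, eq. (15).

The closest earlier work is the following. Frankfurt and Gurvich [7] related the total parton *momentum* in the photon to the vacuum polarization. Schuler and Sjöstrand [8] obtained such a relation from a dispersive model, in which every hadronic fluctuation contains one valence pair. The weight $s/(s+P^2)^2$ appears there. Equation (1) turns that valence counting into a statement about the full structure function, with QCD corrections and the constant fixed.

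For hadrons, Broadhurst, Kataev and Maxwell [9] conjectured that perturbative corrections to the Gottfried sum are nonplanar, which was supported at three loops in [10]. My treatment of $c$ uses the conformal map between light-front wave functions and $e^+e^-$ final states [11], and follows the logic of the generalized Crewther relation [12].

The paper is organized as follows. Section 2 fixes the notation and lists the facts I rely on. Section 3 establishes three properties of planar graphs. The sum rules for the quark distribution and for $F_2^\gamma$ are derived in Sections 4 and 5. Checks and implications follow in Section 6, and conclusions in Section 7.

## 2. Notation and basic facts

I work to first order in $\alpha$ in the $\overline{\rm MS}$ scheme, with a common renormalization and factorization scale $M$. The target is transversely polarized. Sorting graphs by their charge factors gives

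$$
\frac1xF_2^\gamma=2N_c\sum_i e_i^4\,\mathcal F_i+\dots
\tag{3}
$$

In $\mathcal F_i$ all four photons couple to one loop of flavour $i$, which I call the *marked* loop. The index $i$ will be dropped. The omitted terms have photons on different loops, and at fixed $x$ they are suppressed by $n_f/N_c$. For degenerate $u,d,s$ quarks, the nonsinglet structure function of [1] is $x\,\delta_{\rm NS}\mathcal F$.

At leading twist

$$
\mathcal F=C_q^+\otimes q+\frac{\alpha}{2\pi}C_\gamma,\qquad
\frac{dq}{d\ln M^2}=k+P_{\rm NS}^+\otimes q .
\tag{4}
$$

Here $q$ is the part of the quark distribution proportional to $N_ce_i^2$, with this factor removed. The expansions are

$$
k=\frac{\alpha}{2\pi}\sum_{n\ge0}\Big(\frac{\alpha_s}{2\pi}\Big)^nk^{(n)},\qquad
C_\gamma=\sum_{n\ge0}\Big(\frac{\alpha_s}{2\pi}\Big)^nC_\gamma^{(n)},\qquad
k^{(0)}=x^2+(1-x)^2 .
$$

Let $\Delta(P^2,M)$ be the renormalized vacuum polarization from graphs with both photons on the marked loop, with the same factor $N_ce_i^2$ removed. In the notation of [13], $\Delta=4\pi\alpha\,\Pi^{NS}/N_c$. It satisfies

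$$
\Delta(P^2)-\Delta(Q^2)=\frac{\alpha}{3\pi}\int ds\,\rho(s)\left[\frac1{s+P^2}-\frac1{s+Q^2}\right],\qquad
\frac{d\Delta}{d\ln M^2}=\frac{\alpha}{4\pi}\sum_{n\ge0}\gamma_n\Big(\frac{\alpha_s}{\pi}\Big)^n .
\tag{5}
$$

The coefficients $\gamma_0,\dots,\gamma_4$ are given in eqs. (3.10)–(3.14) of [13]. The first three are

$$
\gamma_0=\tfrac43,\qquad\gamma_1=C_F,\qquad
\gamma_2=-\tfrac18C_F^2+\tfrac{133}{144}C_FC_A-\tfrac{11}{72}C_Fn_f .
$$

For massless quarks

$$
\Delta(Q^2,M=Q)=\frac{\alpha}{2\pi}\left[\frac{10}9+\frac{\alpha_s}{2\pi}C_F\Big(\frac{55}{12}-4\zeta_3\Big)+\dots\right].
\tag{6}
$$

Besides factorization, I use three standard facts.

**(A) The Adler sum rule** [14]. The $q-\bar q$ kernels obey $\int_0^1P_{\rm NS}^-\,dx=0$ and $\int_0^1C_q^-\,dx=1$ to all orders.

**(B) Nonsinglet behaviour at small $x$** [15]. If every $t$-channel cut contains at least two quark lines, the distribution behaves as $x^0$ times logarithms in each order. In the power counting, each quark in the cut gives $x^{-1/2}$, each gluon at most $x^{-1}$, and each loop through the cut gives $x$. First moments therefore exist and receive no contribution from $x=0$. The same property underlies (A). It applies here because any cut separating the probe from the target cuts the marked loop at least twice.

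**(C) Colour counting** [16]. Take $N_c\to\infty$ with $\alpha_sN_c$ and $n_f/N_c$ fixed. The leading graphs can be drawn without crossings in a disc whose boundary is the marked loop. I call them *disc graphs*. All others are suppressed by $1/N_c^2$.

The derivations below hold to all orders of perturbation theory. That suffices for $k$, for $c$, for heavy quarks and for $P^2\gg\Lambda^2$. For light quarks in a real photon I make the usual assumption of large-$N_c$ QCD: properties shared by all planar graphs hold for their sum, and the nonsinglet Regge intercept stays below one.

## 3. Planar graphs and their properties

Let $p$ be the target momentum, $n$ a lightlike vector, and $\epsilon$ the polarization, with $\epsilon\cdot n=\epsilon\cdot p=0$. The quark distribution is the matrix element of

$$
\int\frac{d\lambda}{4\pi}\,e^{-i\lambda x\,n\cdot p}\;\bar\psi(\lambda n)\,(n\cdot\gamma)\,W(\lambda n,0)\,\psi(0),
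\tag{7}
$$

where $W$ is the Wilson line. Since $\epsilon\cdot n=0$, the target does not couple to $W$.

The target is absorbed at a point $a$ of the marked loop and emitted at a point $b$. These points divide the loop into two arcs. Let $f(x)$, with $-1\le x\le1$, be the sum of graphs in which the operator lies on the arc directed from $a$ to $b$. By charge conjugation the other arc gives $-f(-x)$. For $x>0$ define

$$
q^\pm(x)=f(x)\mp f(-x),\qquad\text{so that}\qquad q=q^+ .
\tag{8}
$$

The graphs of $f$ form the complete matrix element of the operator $\bar uu-\bar u'u'$ in a target coupled to $\bar u\gamma_\mu d$, where $u,u',d$ are auxiliary degenerate flavours. Hence $f$ is gauge invariant and renormalizes by itself. The functions $q^\pm$ evolve with $P_{\rm NS}^\pm$ and with inhomogeneous terms $k^\pm$, where $k^+=k$.

All three properties below follow from one consequence of the Jordan curve theorem:

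> **(J)** If four points lie on the boundary of a disc graph in the order $1,2,3,4$, every path from $1$ to $3$ meets every path from $2$ to $4$.

**Property 1.** *Disc graphs give $f(x)=0$ for $x<0$. In the planar limit, therefore, $q^+=q^-$ and $k^+=k^-$.*

Work in Feynman gauge. In the colour trace the Wilson line is part of the boundary, and $m$ attached gluons divide it into $m+1$ segments. Let $\kappa_j\,n\cdot p$ be the $n$-component of the momentum along segment $j$. The path-ordered integral makes the vertex (7) proportional to

$$
\int\prod_{j=0}^m dt_j\;\delta\Big(1-\sum_jt_j\Big)\,\delta^{(m)}\Big(x-\sum_jt_j\kappa_j\Big),\qquad t_j\ge0 .
$$

Introduce Schwinger parameters $\alpha_e$. Because $n^2=0$, the Gaussian loop integrations replace each $\kappa_j$ by its saddle-point value. Momenta in numerators only add derivatives with respect to $x$.

The saddle-point values are the currents in a network with resistances $\alpha_e$, zero on the Wilson segments, when a unit current enters at $a$ and leaves at $b$. Kirchhoff's formula [17] gives

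$$
\kappa_j=\frac{\sum_T\sigma_j(T)\prod_{e\notin T}\alpha_e}{\sum_T\prod_{e\notin T}\alpha_e}.
$$

The sums run over spanning trees. The factor $\sigma_j(T)$ is $+1$, $-1$ or $0$, according to whether the path from $a$ to $b$ in $T$ traverses segment $j$ forwards, backwards or not at all.

Let the segment run from $v_1$ to $v_2$, so that the boundary order is $a,v_1,v_2,b$. A backward traversal would require disjoint paths from $a$ to $v_2$ and from $v_1$ to $b$, which (J) forbids. Thus $0\le\kappa_j\le1$, and each bare disc graph is supported in $0\le x\le1$ in any dimension.

The same argument applies to a quark target, with $a,b$ the ends of the quark line. The planar counterterms are pole parts of these expressions. By induction in the loop order, they and the renormalized $f$ have the same support.

**Property 2.** *In the planar limit $C_q^+=C_q^-$ and $P_{\rm NS}^+=P_{\rm NS}^-$.*

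Consider the forward scattering of a current of momentum $\ell$ off a quark. In a direct disc graph the external momenta enter the boundary in the order $p,\ell,-\ell,-p$. The second Symanzik polynomial is a sum over spanning two-forests. A term proportional to $(p-\ell)^2$ would need one tree containing $p$ and $-\ell$, and a disjoint tree containing $\ell$ and $-p$. This is excluded by (J).

The direct amplitude therefore has no $u$-channel cut, and the crossed amplitude has no $s$-channel cut. The $\pm$ combinations differ only in the sign of the crossed amplitude. Their bare structure functions thus coincide, and so do the results of minimal factorization. This is the property anticipated in [9].

**Property 3.** *A unitarity cut through a disc graph of the vacuum polarization crosses each arc exactly once.*

The cut splits the graph into two connected parts, containing $a$ and $b$ respectively. If an arc were crossed more than once, it would contain a point $v_1$ of $b$'s part followed by a point $v_2$ of $a$'s part. The two parts would then contain disjoint paths from $a$ to $v_2$ and from $v_1$ to $b$, against (J).

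Every planar final state in $e^+e^-$ annihilation thus contains exactly one quark and one antiquark from the marked loop. I call them *primary*.

## 4. How many quarks does a photon contain?

I claim that for any $N_c$

$$
\int_0^1dx\,q^-(x,M,P^2)=\frac{\partial}{\partial P^2}\Big[P^2\Delta(P^2,M)\Big].
\tag{9}
$$

By (8) and (B), the left side equals $\int_{-1}^1f\,dx$. By (7), this is $1/(2n\cdot p)$ times the matrix element of $\bar\psi\,(n\cdot\gamma)\,\psi$, inserted at zero momentum in all positions on one arc.

Take any vacuum polarization graph and route $p$ along that arc. Differentiating a quark propagator with respect to its momentum in the direction $n$ inserts $n\cdot\gamma$, and the quark–gluon vertices do not depend on momenta. The sum of insertions is therefore $n\cdot\partial/\partial p$ of the graph, taken at fixed $\epsilon$.

The sum of all graphs is $\big(p^2+|\epsilon\cdot p|^2\big)\Delta$. The second term is quadratic in $\epsilon\cdot p$, so its derivative vanishes at $\epsilon\cdot p=0$. The first term gives $2n\cdot p\;\partial(p^2\Delta)/\partial p^2$. The overall sign is common to all graphs and is fixed by the one-loop logarithm. This proves (9) for the bare quantities.

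The multiplicative renormalization of the left side is trivial by (A). Each side is then made finite by an additive counterterm consisting of poles only. The two renormalized sides differ by pure poles and are both finite, so they are equal.

Property 1 now gives the number sum rule. In the planar limit

$$
\int_0^1dx\,q(x,M,P^2)=\frac{\partial}{\partial P^2}\Big[P^2\Delta(P^2,M)\Big],
\tag{10}
$$

which for the real photon is simply $\Delta(0,M)$. Differentiating (9) with respect to $\ln M^2$, and using (A) and (5), I find

$$
\boxed{\ \int_0^1dx\,k^{(n)}(x)=2^{\,n-1}\gamma_n\quad\text{for all }n.\ }
\tag{11}
$$

This holds for $k^-$ at any $N_c$, and for $k$ in the planar limit. Graphs with a single gluon line, with or without quark bubbles on it, are all disc graphs. Hence (11) holds for $k$ at any $N_c$ when $n\le1$, and for the highest power of $n_f$ at every $n$.

To obtain explicit values I insert into the $\gamma_n$ of [13] the planar colour factors

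$$
C_F=\tfrac12N_c,\quad C_A=N_c,\quad
\frac{d_F^{abcd}d_A^{abcd}}{d_R}=\frac{N_c^4}{48},\quad
\frac{d_F^{abcd}d_F^{abcd}}{d_R}=\frac{N_c^3}{96}.
$$

The first moments of $k^{(0)}$ and $k^{(1)}$ are $2/3$ and $C_F$. The next three are

$$
\begin{aligned}
\int_0^1k^{(2)}dx={}&\tfrac{31}{36}N_c^2-\tfrac{11}{72}N_cn_f,\\[4pt]
\int_0^1k^{(3)}dx={}&\Big(\tfrac{21521}{15552}+\tfrac{11}{18}\zeta_3\Big)N_c^3-\Big(\tfrac{1145}{1944}+\tfrac{11}{18}\zeta_3\Big)N_c^2n_f-\tfrac{77}{1944}N_cn_f^2,\\[4pt]
\int_0^1k^{(4)}dx={}&\Big(\tfrac{746873}{248832}+\tfrac{4277}{576}\zeta_3-\tfrac{121}{96}\zeta_4-\tfrac{1235}{288}\zeta_5\Big)N_c^4\\
&-\Big(\tfrac{294421}{124416}+\tfrac{1513}{216}\zeta_3-\tfrac{143}{96}\zeta_4-\tfrac{505}{144}\zeta_5\Big)N_c^3n_f\\
&-\Big(\tfrac{1499}{62208}-\tfrac{325}{432}\zeta_3+\tfrac{11}{48}\zeta_4\Big)N_c^2n_f^2+\Big(\tfrac{107}{15552}+\tfrac1{108}\zeta_3\Big)N_cn_f^3 .
\end{aligned}
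\tag{12}
$$

## 5. QCD analysis of the first moment of $F_2^\gamma$

### 5.1 The sum rule

By Property 2 and (A), the first moment of $C_q^+$ equals one in the planar limit. Equations (4) and (10) at $M=Q$ then give

$$
\int_0^1\mathcal F\,dx=\Delta(P^2)+P^2\Delta'(P^2)+\frac{\alpha}{2\pi}\int_0^1C_\gamma\,dx .
$$

Add and subtract $\Delta(Q^2)$, which at leading twist is given by massless perturbation theory. The dispersion relation (5) then yields (1), with

$$
\frac{\alpha}{3\pi}\,c\big(\alpha_s(Q)\big)=\Delta(Q^2,M=Q)+\frac{\alpha}{2\pi}\int_0^1C_\gamma(x,M=Q)\,dx .
\tag{13}
$$

Thus $c$ is a series in $\alpha_s(Q)$ that depends neither on $P^2$ nor on the quark masses. It is independent of the factorization scheme, because the other terms in (1) are physical.

### 5.2 The constant as an $e^+e^-$ observable

Consider the annihilation of unpolarized beams into massless quarks at $s=Q^2$, with Born cross section $\sigma_0$. Let $\theta_1,\theta_2$ be the angles of the primary quark and antiquark to the beam, and $\theta_{12}$ the angle between them. Let $s_{12}$ be their squared invariant mass, and $z_1,z_2$ their light-cone momentum fractions along the beam. Define

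$$
t^2=\frac{s_{12}}{s\,z_1z_2}=\frac{2(1-\cos\theta_{12})}{(1+\cos\theta_1)(1+\cos\theta_2)} .
\tag{14}
$$

This variable depends on directions only, so it is insensitive to soft and collinear gluons. Its distribution is an oriented version of the charge–charge correlation [18]. I will show that in the planar limit

$$
\boxed{\ c(\alpha_s)=\frac1{\sigma_0}\int d\sigma\,\ln t^2+\beta(\alpha_s)\,B(\alpha_s),\ }
\tag{15}
$$

where $\beta=d\alpha_s/d\ln M^2=O(\alpha_s^2)$ and $B$ is a power series.

For the first three steps I take massless quarks and $P^2>0$. I also choose $n_f/N_c$ so that $\beta(\alpha_s)=0$ [19]. The theory is then conformal, and $\rho=\sigma/\sigma_0$ is a constant.

*Step 1: the first moment as a charge correlation.* Use coordinates $\xi$ with $\xi^+=n\cdot\xi$. Choose the frame with $n\cdot p=1$ and $\mathbf p_\perp=0$, in which the probe has $n\cdot\ell=0$ and $\boldsymbol\ell_\perp^2=Q^2$. The probe couples to

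$$
\mathcal Q=\int d^2r\,e^{i\boldsymbol\ell\cdot\mathbf r}\int d\xi^-\,J^+(\xi^+=0,\xi^-,\mathbf r).
$$

This operator carries no plus momentum and annihilates the vacuum. Only the ordering in which the target current acts first survives. The amplitude for a final state $X$ is therefore $\langle X|\mathcal Q|\psi\rangle$, where

$$
|\psi\rangle=e\int_{\xi^+<0}d^4\xi\;e^{-ip\cdot\xi}\,\epsilon\cdot J(\xi)\,|0\rangle .
$$

The $++$ component of the hadronic tensor is $F_2^\gamma/(p\cdot\ell)$, up to powers of $P^2/Q^2$. Integrating over $\ell^-$ at fixed $Q^2$ sums over all $X$. With the volume factors divided out,

$$
\int_0^1\frac{dx}{x}\,F_2^\gamma=\langle\psi|\mathcal Q^\dagger\mathcal Q|\psi\rangle .
\tag{16}
$$

For the $e_i^4$ part the integral converges by (B).

*Step 2: the conformal map.* The transformation [11]

$$
\eta^+=-1/\xi^+,\qquad\eta^-=\xi^--\boldsymbol\xi_\perp^2/\xi^+,\qquad\boldsymbol\eta_\perp=\boldsymbol\xi_\perp/\xi^+
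$$

sends the plane $\xi^+=0$ to future null infinity. The line at $\mathbf r$ becomes a charge detector for particles with $\mathbf p_{j\perp}/z_j=-\mathbf r$.

The state $|\psi\rangle$ belongs to the conformal multiplet of the current. Its image is therefore a superposition of the $e^+e^-$ states $J_h(p')|0\rangle$, with timelike momentum $p'$ and light-front helicity $h$.

The map preserves plus momentum and rotations about the axis, and it turns transverse translations into transverse light-front boosts. Since $\mathbf p_\perp=0$, the coefficients of the superposition are independent of $\mathbf p'_\perp$. Rotational symmetry then requires $h=\pm1$, equal to the helicity of the target. What remains is a single function of $w=p'^2$.

This function is fixed by the conformal representation, with dimension 3 and spin 1. It does not depend on the coupling and can be read off from the free theory. There the density of pairs in a transverse photon is [20]

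$$
\frac{\alpha}{2\pi}\big[z^2+(1-z)^2\big]\,\varepsilon^2K_1^2(\varepsilon r)\,dz\,dr^2,\qquad\varepsilon^2=z(1-z)P^2 .
$$

The image of such a pair has $w=z(1-z)r^2$. In this variable the density becomes

$$
\frac{\alpha}{3\pi}\,P^2K_1^2(P\sqrt w)\,dw\;\times\;\tfrac32\big[z^2+(1-z)^2\big]dz .
$$

The last factor is the Born value of $d\sigma/\sigma_0$.

Detectors at infinity commute with translations, so (16) is diagonal in $p'$. In the interacting theory one therefore keeps the weight in $w$ and replaces the last factor by the full $d\sigma/\sigma_0$.

By Property 3, the $e_i^4$ part of $\mathcal Q^\dagger\mathcal Q$ takes the value $e_i^2\,|e^{i\boldsymbol\ell\cdot\mathbf r_1}-e^{i\boldsymbol\ell\cdot\mathbf r_2}|^2$ on each final state. Here $(\mathbf r_1-\mathbf r_2)^2=s_{12}/(z_1z_2)=w\,t^2$. Averaging over the azimuth gives

$$
\int_0^1\mathcal F\,dx=\frac{\alpha}{3\pi}\int\frac{d\sigma}{\sigma_0}\int_0^\infty dw\,P^2K_1^2(P\sqrt w)\,\Big[1-J_0\big(Qt\sqrt w\big)\Big].
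\tag{17}
$$

*Step 3: the limit $Q\gg P$.* Put $y=P\sqrt w$ and $A=Qt/P$. With a small lower cutoff $y_0$ and $A\to\infty$,

$$
\int_{y_0}^\infty2yK_1^2\,dy\to\ln\frac{4e^{-2\gamma_E}}{y_0^2}-1,\qquad
\int_{y_0}^\infty2yK_1^2\,J_0(Ay)\,dy\to\ln\frac{4e^{-2\gamma_E}}{A^2y_0^2}.
$$

The inner integral in (17) thus tends to $\ln(Q^2t^2/P^2)-1$. On the other hand, for constant $\rho$ the braces in (1) equal $\rho\,[\ln(Q^2/P^2)-1]+c$. Comparing the two expressions proves (15) when $\beta=0$.

*Step 4: running coupling.* The difference $c-\sigma_0^{-1}\int d\sigma\ln t^2$ is a series in $\alpha_sN_c$ whose coefficients are polynomials in $n_f/N_c$. So is $\beta/\alpha_s^2$, up to normalization, and its leading coefficient $\beta_0$ is linear in $n_f/N_c$.

Divide the first series by the second, order by order. The remainder is independent of $n_f$. It vanishes when $\beta=0$, and hence identically.

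The difference itself is independent of $n_f$ through order $\alpha_s$. Since $\beta_0$ depends on $n_f$, the first two coefficients of the quotient must vanish. The difference is therefore $\beta B$, which completes the derivation of (15).

### 5.3 Explicit form of the sum rule

Through order $\alpha_s$ the last term in (15) does not contribute. I split the logarithm as

$$
\ln t^2=\ln\frac{1-\cos\theta_{12}}2-\ln\frac{1+\cos\theta_1}2-\ln\frac{1+\cos\theta_2}2 .
\tag{18}
$$

#### 5.3.1 QED part

At Born level $\theta_{12}=\pi$, and the first term in (18) vanishes. The other two each give

$$
-\int_0^1dz\,\tfrac32\big[z^2+(1-z)^2\big]\ln z=\tfrac{13}{12}.
$$

Hence $c=13/6$.

#### 5.3.2 QCD part: leading order

The distribution of the quark in $z=(1+\cos\theta_1)/2$ is $\tfrac32[z^2+(1-z)^2]\,\sigma_T+6z(1-z)\,\sigma_L$, with [21]

$$
\sigma_T+\sigma_L=\sigma_0\Big(1+\frac32C_F\frac{\alpha_s}{2\pi}\Big),\qquad\sigma_L=\sigma_0\,C_F\frac{\alpha_s}{2\pi}.
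$$

The mean of $-\ln z$ in the longitudinal term is $5/6$. The last two terms of (18) therefore contribute

$$
\frac1{\sigma_0}\Big(\frac{13}6\sigma_T+\frac53\sigma_L\Big)=\frac{13}6+\frac{11}4\,C_F\frac{\alpha_s}{2\pi}.
$$

The first term of (18) receives only the real-emission contribution. In terms of the energy fractions $x_1,x_2$ it equals $C_F(\alpha_s/2\pi)\,I$, where

$$
I=\int_{x_1+x_2>1}dx_1dx_2\,\frac{x_1^2+x_2^2}{(1-x_1)(1-x_2)}\,\ln\frac{x_1+x_2-1}{x_1x_2}.
$$

By symmetry the numerator can be replaced by $2x_1^2$. Substituting $1-x_2=x_1\tau$ and integrating over $\tau$ gives

$$
I=2\int_0^1dx\,\Big(\frac1{1-x}-1-x\Big)\big[{\rm Li}_2(x)-\zeta_2\big]=2\Big(-2\zeta_3+1+\frac38\Big)=\frac{11}4-4\zeta_3 .
$$

The sum of the two contributions is eq. (2).

#### 5.3.3 QCD part: next-to-leading order

Differentiating (1) with respect to $\ln Q^2$ removes all dependence on the target:

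$$
\frac{d}{d\ln Q^2}\int_0^1\mathcal F\,dx=\frac{\alpha}{3\pi}\Big[D(Q^2)+\beta\,\frac{dc}{d\alpha_s}\Big].
\tag{19}
$$

Here $D=Q^2\int ds\,\rho/(s+Q^2)^2$ is the Adler function. Its known expansion [13] is

$$
D=1+\frac{3C_F}4\frac{\alpha_s}{\pi}\left\{1+\frac{\alpha_s}{\pi}\Big[\frac{C_A}{12}-\frac{C_F}8+\frac{\beta_0}{8}(11-8\zeta_3)\Big]\right\}+O(\alpha_s^3),
$$

with $\beta_0=\tfrac{11}3C_A-\tfrac23n_f$. Using (2) and $\beta=-\beta_0\alpha_s^2/4\pi+\dots$, the square bracket in (19) becomes

$$
1+\frac{3C_F}4\frac{\alpha_s}{\pi}\left\{1+\frac{\alpha_s}{\pi}\Big[\frac{C_A}{12}-\frac{C_F}8+\frac{\beta_0}{24}(11-8\zeta_3)\Big]\right\}+O(\alpha_s^3).
\tag{20}
$$

This has exactly the form sought in [1]. The QED term is free of parameters, and the leading QCD correction is the factor $1+\alpha_s/\pi$ familiar from $R$.

## 6. Checks and phenomenological implications

### 6.1 Comparison with fixed-order results

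None of the results in this subsection entered the derivations above. All integrals are done term by term.

*The splitting function at two loops.* The known function is [2]

$$
k^{(1)}=\frac{C_F}2\Big\{4-9x-(1-4x)\ln x-(1-2x)\ln^2x+4\ln(1-x)+k^{(0)}\big[2L^2-4L+10-4\zeta_2\big]\Big\},
$$

where $L=\ln[(1-x)/x]$. The terms in braces integrate to $-\tfrac12+0-\tfrac32-4+8=2$. The first moment is $C_F$, as (11) requires.

*The splitting function at three loops.* Equation (6) of [3] parametrizes $16k^{(2)}$ for $N_c=3$, to about $0.1\%$. Its first moment and the value predicted for $k^-$ are

$$
16\int_0^1k^{(2)}dx\simeq111.9-6.519\,n_f,\qquad
32\gamma_2=\frac{1000}9-\frac{176}{27}n_f=111.1-6.519\,n_f .
$$

The $n_f$ terms, for which (11) is exact, agree. The remaining terms are allowed to differ by a nonplanar contribution, and they differ by less than $1\%$.

*The coefficient functions.* Equations (2), (6) and (13) predict

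$$
\int_0^1C_\gamma^{(0)}dx=\frac13,\qquad\int_0^1C_\gamma^{(1)}dx=C_F\Big(\frac43\zeta_3-\frac{11}{12}\Big).
$$

The first value follows directly from $C_\gamma^{(0)}=k^{(0)}L+8x(1-x)-1$.

For the second, $C_\gamma^{(1)}$ is $C_F/4$ times the coefficient of $C_Fn_f(\alpha_s/4\pi)^2$ in the gluon coefficient function of [22]. The first moment of that coefficient is $\tfrac{16}3\zeta_3-\tfrac{11}3$, in agreement. A two-loop deep-inelastic result is thus reproduced from the lowest-order three-jet cross section.

*The finite part for a real photon.* For a heavy quark, both sides of (10) can be calculated at $P^2=0$. Take $M$ equal to the pole mass. The $C_FT_F$ part of the two-loop massive operator matrix element [23], which counts quarks and antiquarks, has first moment $30$. This gives

$$
\int_0^1q\,dx=\frac{\alpha}{4\pi}\,\frac{\alpha_s}{4\pi}\,15\,C_F ,
$$

which is the known two-loop value of $\Delta(0,M)$ [24].

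### 6.2 The effects of finite $N_c$

The first graphs that are not disc graphs contain two crossing gluons and carry the factor $C_F(C_F-C_A/2)$. They affect three quantities. For $N_c=3$, the first two are known from [9]:

$$
\int_0^1C_q^+dx=1-0.821\Big(\frac{\alpha_s}\pi\Big)^2,\qquad
\int_0^1P_{\rm NS}^+dx=-0.080\Big(\frac{\alpha_s}\pi\Big)^2 .
$$

The third follows from the three-loop comparison above:

$$
\int_0^1(k^+-k^-)\,dx\simeq0.02\,\frac{\alpha}{3\pi}\Big(\frac{\alpha_s}{\pi}\Big)^2 .
$$

Inserting these into the derivative of (4), and using (20) with $n_f=3$, gives

$$
\frac{d}{d\ln Q^2}\int_0^1\mathcal F\,dx=\frac{\alpha}{3\pi}\Big[1+\frac{\alpha_s}\pi+(0.60-0.82+0.02)\Big(\frac{\alpha_s}\pi\Big)^2\Big]-0.080\Big(\frac{\alpha_s}\pi\Big)^2\int_0^1\mathcal F\,dx+O(\alpha_s^3).
$$

The nonplanar terms are comparable to the planar coefficient $0.60$ and cannot be neglected at this order. Their effect on the slope is below $1\%$ for $\alpha_s\lesssim0.25$ at accessible $Q^2$. I have no estimate of the nonperturbative $1/N_c^2$ correction to (1) itself.

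### 6.3 Dispensing with the scale $M_0$

In [1] the quark distribution is the sum of a pointlike part, vanishing at $M_0$, and an undetermined hadronic part. Equation (10) fixes the first moment of the latter to be $\Delta(0,M_0)$. The scale $M_0$ then cancels between the two parts, and for the real photon (1) reads

$$
\int_0^1\mathcal F\,dx=\frac{\alpha}{3\pi}\left[Q^2\!\int\frac{ds\,\rho(s)}{s(s+Q^2)}+\frac{13}6+0.461\,\frac{\alpha_s}{\pi}+O(\alpha_s^2)\right].
$$

The integral contains the vector meson resonances and is determined by $e^+e^-$ data. For $u$ and $d$ quarks, $\rho$ is the normalized isovector part of $R$. The sum rule can thus be imposed on fits of the nonsinglet input, alongside the momentum sum rule.

The result also bears on the dispute over the counting of orders. The first moment of the planar homogeneous kernel vanishes. For this moment the conventional leading order therefore contains no QCD effect at all, and the leading correction to the slope comes entirely from $k^{(1)}$, as in the counting of [1]. This says nothing about the best counting for higher moments.

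## 7. Conclusions

I have shown that in planar QCD the first moment of the nonsinglet $F_2^\gamma/x$ is fixed by $e^+e^-$ annihilation, to all orders in $\alpha_s$. The first moment of the inhomogeneous splitting function is the anomalous dimension of the vacuum polarization, and is thereby known through five loops. The boundary condition, previously a free input, is a dispersion integral of $R$. The remaining constant is an angular average in $e^+e^-$ annihilation, up to a term proportional to the $\beta$-function.

These results concern one moment of the $e_i^4$ part of $F_2^\gamma$. Beyond order $\alpha\alpha_s$ they hold up to $1/N_c^2$ corrections, and for light quarks in a real photon they rest on the large-$N_c$ assumption stated in Section 2. The $\alpha_s^2$ term of $c$ has not been evaluated here. By (15), it requires the next order of one $e^+e^-$ average and a single further number, $B(0)$.
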